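\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Compacts}{\mathfrak{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Mackey Embedding and the Horocycle Transform]{The Mackey Embedding for Complex Reductive Groups and the Horocycle Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

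\begin{abstract}
Higson and Rom\'an embedded the $C^*$-algebra of the Cartan motion group of a connected complex reductive group $G$ into the reduced $C^*$-algebra of $G$ by means of a limit formula. We give a short proof of their theorem. The horocycle transform reduces the limit formula to the fact that the Euclidean Fourier transform is a contraction from $L^1$ to $C_0$. The same step identifies the limit, and proves that the deformation field of $C^*$-algebras is continuous and is a mapping cone.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with maximal compact subgroup $K$. Its \emph{Cartan motion group} is $G_0=K\ltimes \lie g/\lie k$. Following a suggestion of Mackey \cite{Mackey75}, Higson \cite{Higson08} matched the tempered dual of $G$ with the unitary dual of $G_0$, and Afgoustidis \cite{Afgoustidis21} later extended this \emph{Mackey bijection} to real groups.

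The two groups belong to a smooth family $\{G_t\}_{t\in\R}$ with $G_t=G$ for $t\ne0$, and so their reduced $C^*$-algebras belong to a field $\{C^*_r(G_t)\}$. For $t\neq 0$ a change of Haar measure gives an isomorphism $\lambda_t\colon C^*_r(G_t)\to C^*_r(G)$. Our aim is to give a simpler proof of the main theorem of Higson and Rom\'an \cite{HR20}, which concerns the behavior of this field at $t=0$.

\begin{theorem*}
There are automorphisms $\alpha_t$ of $C^*_r(G)$, for $t\ne 0$, that act on the tempered dual by dividing the continuous parameter by $t$, and that form a one-parameter group for $t>0$. There is an embedding $\alpha\colon C^*_r(G_0)\to C^*_r(G)$ such that
\[
\lim_{t\to0}\alpha_t(\lambda_t(a_t))=\alpha(a_0)
\]
in norm, for every continuous section $\{a_t\}$ of $\{C^*_r(G_t)\}$.
\end{theorem*}

See Section~\ref{sec-embedding}; the maps $\alpha_t$ and $\alpha$ constructed there are exactly those of \cite{HR20}. We shall also recover both of the applications made in that paper.

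\begin{theorem*}
The field $\{C^*_r(G_t)\}$ is isomorphic to the mapping cone field of $\alpha$. The Mackey bijection is the only bijection $\mu$ from the tempered dual of $G$ to the unitary dual of $G_0$ for which $\pi\circ\alpha$ always contains $\mu(\pi)$.
\end{theorem*}

See Theorems~\ref{thm-main} and~\ref{thm-bijection}.

The method is easiest to see when $G$ is replaced by a vector group $\lie a$ and $K$ is trivial. A test function on the family then has the form $f_t(X)=h_t(X/t)$, where $h$ is a test function on $\R\times\lie a$, and $\alpha_t(\lambda_t(f_t))$ is simply $h_t$. The limit exists because $h_t\to h_0$ in $L^1(\lie a)$.

The general case is this one with operator coefficients. Write $G=KAN$. Integrating $f_t$ over two-sided translates of $N$, which is the \emph{horocycle transform}, and rescaling, we obtain a function $R_t$ from $\lie a$ to the compact operators on $L^2(K)$. The formula for $R_t$ makes sense at $t=0$, and it is visibly continuous in $t$ for the $L^1$-norm. The Euclidean Fourier transform of $R_t$ gives the action of $f_t$ in all the rescaled principal series representations together. This is Lemma~\ref{lem-horocycle}, which contains the only integral computation in the paper.

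The proof in \cite{HR20} works with scalar matrix coefficients. To get from these to the $C^*$-norm it makes three reductions: to $K$-finite sections, to one discrete parameter at a time, and to finite-dimensional spaces of vectors. A second computation, on $G_0$, identifies the limit. We need none of these four steps. That proof also quotes the continuity of the field from \cite[Lemma 6.13]{Higson08}, and it quotes a Riemann--Lebesgue lemma for $G$ and the structure theorem for $C^*_r(G)$ from \cite{PP83,CCH16}. Here all three are obtained along the way. The one deep result that we use is the classification of the tempered dual of $G$. It is used in \cite{HR20} too, it is needed to say what rescaling means, and it does not involve the deformation.

Clare, Higson and Rom\'an \cite{CHR25} have extended the theorems to real groups, and Afgoustidis and Clare \cite{AC26} have studied the resulting embedding further. In \cite{CHR25} the continuity of the field is again quoted, the automorphisms are built using intertwining operators and $R$-groups, and a limit formula is proved separately. We do not treat real groups.

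Our ingredients are old. The integral kernel of a principal series operator is familiar from the computation of characters; see \cite{GN50,HC54} and \cite[Ch.~X]{Knapp86}. The change of variables that produces it also appears in the matrix coefficient computation of \cite{HR20}. The contraction of the principal series with parameter $\nu/t$ goes back to Dooley and Rice \cite{DR85}, and continuous families of induced representations over the deformation are used in \cite[Sec.~5]{BHY24}. Stone--Weierstrass arguments have served to determine group $C^*$-algebras at least since \cite{Fell61}. What we add is the observation that the kernel, kept whole and written down for all $t\in\R$ at once, already gives the norm convergence.

\section{Deformation Spaces and Induced Representations}

This section fixes notation and states the results that we shall quote.

\subsection{Iwasawa coordinates}

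Fix an Iwasawa decomposition $G=KAN$. The centralizer $M$ of $A$ in $K$ is a maximal torus of the connected group $K$, and $\lie g=\lie k\oplus i\lie k$ and $\lie a=i\lie m$. Let $W=N_K(M)/M$, and let $\rho\in\lie a^*$ be half the trace of the action of $\lie a$ on the real vector space $\lie n$. Put $V=\lie g/\lie k$ and $d=\dim V$. Let $G_0=K\ltimes V$, and let $G_t=G$ for $t\neq0$. For $X\in\lie a$ and $Y\in\lie n$ define $s_t(X,Y)\in G_t$ by
\[
s_t(X,Y)=\begin{cases}\exp(tX)\exp(tY)&t\ne0\\ [X+Y]\in V&t=0.\end{cases}
\]

Let $\GG=\bigsqcup_{t\in\R}G_t$ be the deformation to the normal cone of $K$ in $G$. Its smooth structure is obtained by choosing any tubular neighborhood of $K$ and dividing the normal coordinates by $t$. With the tubular neighborhood $(k,X,Y)\mapsto k\exp(X)\exp(Y)$, which is all of $G$, this gives a diffeomorphism
\begin{equation}\label{eq-chart}
K\times\lie a\times\lie n\times\R\stackrel{\cong}{\longrightarrow}\GG,
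\qquad (k,X,Y,t)\longmapsto k\,s_t(X,Y)\in G_t .
\end{equation}
The fiberwise group operations on $\GG$ are smooth, since the construction is functorial; see \cite[Sec.~6]{Higson08}.

Give $K$ total mass one. For suitable Lebesgue measures on $\lie a$ and $\lie n$, the Haar measure of $G$ in the coordinates $k\exp(X)\exp(Y)$ is $dg=e^{2\rho(X)}dk\,dX\,dY$ \cite[Prop.~8.43]{Knapp02}. On $G_t$ we use
\begin{equation}\label{eq-haar}
d_tg=e^{2t\rho(X)}\,dk\,dX\,dY\qquad \bigl(g=k\,s_t(X,Y)\bigr).
\end{equation}
This is $|t|^{-d}dg$ if $t\ne0$, and a Haar measure on $G_0$ if $t=0$. Every $G_t$ is unimodular. For $t\ne 0$, multiplication of functions by $|t|^{-d}$ defines the isomorphism $\lambda_t\colon C^*_r(G_t)\to C^*_r(G)$.

We write $f_t$ for the restriction of $f\in C_c^\infty(\GG)$ to $G_t$. By \eqref{eq-chart}, every element of $C_c^\infty(G_t)$ is such a restriction.

\begin{definition}\label{def-continuous}
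A section $\{a_t\}_{t\in\R}$, with $a_t\in C^*_r(G_t)$, is \emph{continuous} if for each $t_0\in\R$ and $\varepsilon>0$ there is some $f\in C_c^\infty(\GG)$ with $\|a_t-f_t\|<\varepsilon$ for all $t$ near $t_0$.
\end{definition}

These are the continuous sections of \cite{HR20}. We do not assume that their norms vary continuously.

\subsection{The principal series of the groups $G_t$}\label{subsec-principal}

Let $t\in\R$ and $\nu\in\lie a^*$. Extend each $\phi\in C(K)$ to a function $\phi_{t,\nu}$ on $G_t$, and let $g\in G_t$ act on $\phi$, by the formulas
\begin{equation}\label{eq-rep}
\begin{aligned}
\phi_{t,\nu}\bigl(l\,s_t(X,Y)\bigr)&=e^{-t\rho(X)-i\nu(X)}\phi(l)&&(l\in K),\\
\bigl(U^t_\nu(g)\phi\bigr)(k)&=\phi_{t,\nu}(g^{-1}k)&&(k\in K).
\end{aligned}
\end{equation}
This is the usual realization on $L^2(K)$ of a unitarily induced representation. For $t\ne0$ it is $\Ind_{AN}^G e^{i\nu/t}$. For $t=0$ it is $\Ind_V^{G_0}e^{i\nu}$, where $\nu$ is regarded as the functional $[X+Y]\mapsto\nu(X)$ on $V$.

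Since $M$ centralizes $\lie a$ and normalizes $\lie n$, the representation $U^t_\nu$ commutes with right translation by $M$. It is therefore the direct sum of its restrictions $\pi^t_{\sigma,\nu}$ to the mutually orthogonal subspaces
\[
H_\sigma=\{\,\phi\in L^2(K):\phi(km)=\sigma(m)^{-1}\phi(k)\ \ \forall m\in M\,\}\qquad(\sigma\in\widehat M).
\]
The representations $\pi_{\sigma,\nu}=\pi^1_{\sigma,\nu}$ are the unitary principal series of $G$. As representations of convolution algebras,
\begin{equation}\label{eq-identify}
\pi^t_{\sigma,\nu}=\pi_{\sigma,\nu/t}\circ\lambda_t\quad(t\ne0),
\qquad
\pi^0_{\sigma,\nu}=\Ind_{M\ltimes V}^{G_0}\sigma\otimes e^{i\nu}.
\end{equation}

As $M$ fixes no nonzero vector in $\lie n$, the subspace $\lie a^*\subseteq V^*$ consists precisely of the $M$-fixed vectors. So a $K$-equivariant isomorphism $V^*\cong\lie k$ carries $\lie a^*$ to $\lie m$. By the theory of compact connected groups, each $K$-orbit in $V^*$ meets $\lie a^*$ in a single $W$-orbit, and the stabilizer $K_\nu$ of $\nu\in\lie a^*$ is connected, with maximal torus $M$ and with Weyl group the stabilizer $W_\nu$.

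\subsection{Two classical theorems}

The first describes the tempered dual $\widehat G_r$, that is, the spectrum of $C^*_r(G)$. It comes from the work of Gelfand and Naimark \cite{GN50}, Harish-Chandra \cite{HC54} and Wallach \cite{Wallach71}; see \cite{CCH16} for a $C^*$-algebraic account.

\begin{theorem}\label{thm-classification}
Each $\pi_{\sigma,\nu}$ is an irreducible representation of $C^*_r(G)$, and $(\sigma,\nu)\mapsto\pi_{\sigma,\nu}$ induces a bijection from $(\widehat M\times\lie a^*)/W$ to $\widehat G_r$. \qed
\end{theorem}

The second is Kaplansky's form of the Stone--Weierstrass theorem.

\begin{theorem}[See {\cite[Prop.~11.1.6]{Dixmier77}}]\label{thm-SW}
Let $\B$ be a $C^*$-algebra that acts by compact operators in each of its irreducible representations. Let $\mathcal C\subseteq\B$ be a $C^*$-subalgebra to which the irreducible representations of $\B$ restrict to nonzero irreducible representations, inequivalent ones remaining inequivalent. Then $\mathcal C=\B$. \qed
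\end{theorem}

\section{The Fourier Transform on the Deformation Space}

\subsection{Description of the continuous sections}

Let $\widehat M_+$ be the set of characters in a closed Weyl chamber for $W$. For each $\sigma\in\widehat M_+$, choose a closed chamber $\lie a^*_{+,\sigma}\subseteq\lie a^*$ for the stabilizer $W_\sigma$, which is a reflection group. The set
\[
D=\{\,(\sigma,\nu):\sigma\in\widehat M_+,\ \nu\in\lie a^*_{+,\sigma}\,\}
\]
meets each $W$-orbit in $\widehat M\times\lie a^*$ exactly once. Form the $C^*$-algebraic direct sum
\[
\B=\bigoplus_{\sigma\in\widehat M_+}C_0\bigl(\lie a^*_{+,\sigma},\Compacts(H_\sigma)\bigr),
\]
where $\Compacts$ denotes compact operators. Its elements are functions on $D$. The evaluations at the points of $D$ are pairwise inequivalent, and they exhaust its irreducible representations.

Each $\pi^t_{\sigma,\nu}$ is a representation of $C^*_r(G_t)$, by Theorem~\ref{thm-classification} if $t\ne0$ and because $G_0$ is amenable if $t=0$. So for $a\in C^*_r(G_t)$ we may define a bounded function on $D$ by
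\begin{equation}\label{eq-Phi}
\Phi_t(a)(\sigma,\nu)=\pi^t_{\sigma,\nu}(a).
\end{equation}

\begin{theorem}\label{thm-field}\leavevmode
\begin{enumerate}[\rm(i)]
\item For every $t\in\R$, the map $\Phi_t$ is an isometric $*$-homomorphism from $C^*_r(G_t)$ into $\B$. It is onto if $t\ne0$.
\item A section $\{a_t\}$ is continuous if and only if $t\mapsto\Phi_t(a_t)$ is a norm-continuous function from $\R$ to $\B$.
\end{enumerate}
\end{theorem}

\subsection{The horocycle transform}

We shall deduce the theorem from a single lemma.

\begin{lemma}\label{lem-horocycle}
If $f\in C_c^\infty(\GG)$, then $\Phi_t(f_t)$ lies in $\B$ and depends norm-continuously on $t\in\R$.
\end{lemma}

\begin{proof}
For $t\in\R$, $X\in\lie a$ and $k,l\in K$, put
\begin{equation}\label{eq-kernel}
h(t,X,k,l)=e^{t\rho(X)}\int_{\lie n}f_t\bigl(k\,s_t(X,Y)^{-1}\,l^{-1}\bigr)\,dY .
\end{equation}
The integrand is smooth in all its variables. It vanishes unless $s_t(X,Y)$ lies in the compact set $K(\supp f)^{-1}K\subseteq\GG$, and by \eqref{eq-chart} this confines $(t,X,Y)$ to a compact set. Hence $h$ is smooth and compactly supported.

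Write $\Compacts=\Compacts(L^2(K))$, and let $R_t(X)\in\Compacts$ be the integral operator with kernel $h(t,X,\cdot,\cdot)$. The norm of an integral operator on $L^2(K)$ is at most the supremum norm of its kernel. So $(t,X)\mapsto R_t(X)$ is norm-continuous and compactly supported, and therefore $t\mapsto R_t$ is continuous from $\R$ to $L^1(\lie a,\Compacts)$.

Let $\phi\in C(K)$. Replace $g$ by $kg^{-1}$, using unimodularity, and then write $g=l\,s_t(X,Y)$ and apply \eqref{eq-haar} and \eqref{eq-rep}. For every $t$, including $t=0$, this gives
\begin{align*}
\bigl(U^t_\nu(f_t)\phi\bigr)(k)
&=\int_{G_t}f_t(g)\,\phi_{t,\nu}(g^{-1}k)\,d_tg
=\int_{G_t}f_t(kg^{-1})\,\phi_{t,\nu}(g)\,d_tg\\
&=\int_{\lie a}e^{-i\nu(X)}\int_K h(t,X,k,l)\,\phi(l)\,dl\,dX .
\end{align*}
In other words, if $p_\sigma$ is the orthogonal projection onto $H_\sigma$, then
\begin{equation}\label{eq-slice}
\Phi_t(f_t)=\F(R_t),\quad\text{where}\quad
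\F(R)(\sigma,\nu)=\int_{\lie a}e^{-i\nu(X)}\,p_\sigma R(X)p_\sigma\,dX .
\end{equation}
The linear map $\F$ does not depend on $t$, and $\sup_D\|\F(R)\|\le\|R\|_{L^1}$.

It remains to see that $\F$ maps $L^1(\lie a,\Compacts)$ into $\B$. By linearity and density we may take $R(X)=u(X)T$, with $u\in L^1(\lie a)$ and $T\in\Compacts$, so that $\F(R)(\sigma,\nu)=\widehat u(\nu)\,p_\sigma Tp_\sigma$. Here $\widehat u\in C_0(\lie a^*)$ by the ordinary Riemann--Lebesgue lemma. Also $\|p_\sigma Tp_\sigma\|\to0$ as $\sigma\to\infty$, because $T$ is compact and the $p_\sigma$ are mutually orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-field}]
(i) By the lemma and the density of $C_c^\infty(G_t)$, the $*$-homomorphism $\Phi_t$ takes its values in $\B$. It is isometric as soon as it is injective.

Let $t\ne0$. The map $(\sigma,\nu)\mapsto(\sigma,\nu/t)$ permutes the $W$-orbits. So by \eqref{eq-identify} and Theorem~\ref{thm-classification}, the $\pi^t_{\sigma,\nu}$ with $(\sigma,\nu)\in D$ list the irreducible representations of $C^*_r(G_t)$, each exactly once. Thus $\Phi_t$ is injective, and by Theorem~\ref{thm-SW} it is surjective.

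Let $t=0$. The regular representation of $G_0$ is induced from that of $V$, so it is a direct integral of the representations $\Ind_V^{G_0}e^{i\xi}$ with $\xi\in V^*$. Conjugation by $K$ makes each of these equivalent to some $U^0_\nu=\bigoplus_\sigma\pi^0_{\sigma,\nu}$, and conjugation by $N_K(M)$ makes each summand equivalent to one with parameter in $D$. So an element of $\ker\Phi_0$ acts as zero in the regular representation, and is zero.

(ii) If $\{a_t\}$ is any section and $f\in C_c^\infty(\GG)$, then by (i)
\begin{equation}\label{eq-isometry}
\|a_t-f_t\|=\|\Phi_t(a_t)-\Phi_t(f_t)\| .
\end{equation}
Fix $t_0\in\R$ and $\varepsilon>0$. If $\{a_t\}$ is continuous, then \eqref{eq-isometry} and the lemma show that near $t_0$ the function $t\mapsto\Phi_t(a_t)$ is within $\varepsilon$ of a continuous function. As $\varepsilon$ is arbitrary, it is continuous at $t_0$. Conversely, suppose that $t\mapsto\Phi_t(a_t)$ is continuous, and choose $f$ with $\|a_{t_0}-f_{t_0}\|<\varepsilon$. By the lemma, \eqref{eq-isometry} is continuous in $t$, so it stays below $\varepsilon$ near $t_0$.
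\end{proof}

In particular, continuous sections have continuous norms. This reproves, for complex groups, that $\{C^*_r(G_t)\}$ is a continuous field.

\section{Rescaling Automorphisms and the Embedding}\label{sec-embedding}

\subsection{Definition of the morphisms}

By Theorem~\ref{thm-field}(i), the formulas
\begin{equation}\label{eq-alpha}
\alpha_t=\Phi_1^{-1}\circ\Phi_t\circ\lambda_t^{-1}\quad(t\ne0),
\qquad
\alpha=\Phi_1^{-1}\circ\Phi_0
\end{equation}
define automorphisms $\alpha_t$ of $C^*_r(G)$ and an embedding $\alpha\colon C^*_r(G_0)\to C^*_r(G)$. By \eqref{eq-identify} and \eqref{eq-Phi}, for all $(\sigma,\nu)\in D$,
\begin{equation}\label{eq-rescale}
\pi_{\sigma,\nu}\circ\alpha_t=\pi_{\sigma,\nu/t},
\qquad
\pi_{\sigma,\nu}\circ\alpha=\Ind_{M\ltimes V}^{G_0}\sigma\otimes e^{i\nu}.
\end{equation}
The first identity says that $\alpha_t$ implements the rescaling of the tempered dual. It determines $\alpha_t$, since $\Phi_1$ is injective, and for either sign of $t$ it is the defining property of the automorphisms in \cite[Sec.~4]{HR20}.

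If $t>0$, then $(\sigma,\nu)\mapsto(\sigma,\nu/t)$ preserves $D$, and $\Phi_1$ conjugates $\alpha_t$ to the corresponding dilation of $\B$. So $\{\alpha_t\}_{t>0}$ is a pointwise norm-continuous one-parameter group, with $\alpha_s\circ\alpha_t=\alpha_{st}$.

\subsection{The limit formula and the mapping cone}

The \emph{mapping cone field} of $\alpha$ has fiber $C^*_r(G_0)$ at $0$ and fiber $C^*_r(G)$ elsewhere. A section $\{b_t\}$ of it is continuous when replacing $b_0$ by $\alpha(b_0)$ yields a continuous function from $\R$ to $C^*_r(G)$.

\begin{theorem}\label{thm-main}
The isomorphisms $\alpha_t\circ\lambda_t$ for $t\ne0$, together with the identity at $t=0$, identify $\{C^*_r(G_t)\}$ with the mapping cone field of the embedding $\alpha$. In particular, every element of $C^*_r(G_0)$ extends to a continuous section, and every continuous section $\{a_t\}$ satisfies
\[
\lim_{t\to0}\alpha_t(\lambda_t(a_t))=\alpha(a_0).
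\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-field}(ii), a section $\{a_t\}$ is continuous exactly when the function $t\mapsto\Phi_1^{-1}(\Phi_t(a_t))$ is continuous. By \eqref{eq-alpha}, this function equals $\alpha_t(\lambda_t(a_t))$ for $t\ne0$ and $\alpha(a_0)$ for $t=0$.
\end{proof}

This completes the proof of the first theorem of the introduction.

\begin{remark}
The proof gives a rate of convergence for $f\in C_c^\infty(\GG)$. Let $h$ be the kernel \eqref{eq-kernel}, and let $E$ be the projection of its support to $\lie a$. By \eqref{eq-slice},
\[
\|\alpha_t(\lambda_t(f_t))-\alpha(f_0)\|\le\|R_t-R_0\|_{L^1}\le|t|\cdot\operatorname{vol}(E)\cdot\sup|\partial h/\partial t| .
\]
\end{remark}

\section{Uniqueness of the Mackey Bijection}

The representations $\pi_{\sigma,\nu}\circ\alpha$ have already been identified in \eqref{eq-rescale}. The rest of the characterization is the argument of \cite[Sec.~6]{HR20}, with lengths of weights in place of a partial order. We include it for completeness.

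\subsection{The dual of the motion group}

By Mackey's theory of semidirect products \cite{Mackey49}, the assignment
\[
(\xi,\tau)\longmapsto\Ind_{K_\xi\ltimes V}^{G_0}\tau\otimes e^{i\xi}\qquad(\xi\in V^*,\ \tau\in\widehat{K_\xi})
\]
gives a bijection from $K$-conjugacy classes of pairs to the unitary dual $\widehat G_0$. For $\theta\in\widehat M$ and $\nu\in\lie a^*$, let $\tau_{\theta,\nu}$ be the irreducible representation of $K_\nu$ with extreme weight $\theta$, and put
\[
\omega_{\theta,\nu}=\Ind_{K_\nu\ltimes V}^{G_0}\tau_{\theta,\nu}\otimes e^{i\nu}.
\]
By the last paragraph of Section~\ref{subsec-principal} and the theorem of the highest weight, $(\theta,\nu)\mapsto\omega_{\theta,\nu}$ induces a bijection from $\Lambda=(\widehat M\times\lie a^*)/W$ to $\widehat G_0$. The Mackey bijection of \cite{Higson08} is the map $\pi_x\mapsto\omega_x$, for $x\in\Lambda$.

\subsection{Characterization by the embedding}

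\begin{theorem}\label{thm-bijection}
The Mackey bijection is the unique bijection $\mu\colon\widehat G_r\to\widehat G_0$ such that $\pi\circ\alpha$ contains $\mu(\pi)$ for every $\pi\in\widehat G_r$.
\end{theorem}

\begin{proof}
Fix a $W$-invariant Euclidean norm on $\widehat M\otimes_{\mathbb Z}\R$. Let $x\in\Lambda$ be represented by $(\sigma,\nu)\in D$, and put $|x|=|\sigma|$. From \eqref{eq-rescale}, induction in stages through $K_\nu\ltimes V$ and Frobenius reciprocity, we get
\[
\pi_x\circ\alpha\cong\bigoplus_{[\theta]\in\widehat M/W_\nu}m(\sigma,\theta)\cdot\omega_{\theta,\nu},
\]
where $m(\sigma,\theta)$ is the multiplicity of the weight $\sigma$ in $\tau_{\theta,\nu}$. The weights of $\tau_{\theta,\nu}$ include $\theta$ and lie in the convex hull of $W_\nu\theta$, so those outside $W_\nu\theta$ are strictly shorter than $\theta$. Hence $\pi_x\circ\alpha$ contains $\omega_x$, which proves existence, and each of its other constituents $\omega_y$ has $|y|>|x|$.

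Any $\mu$ as in the statement therefore has the form $\pi_x\mapsto\omega_{\beta(x)}$, where $\beta$ is a permutation of $\Lambda$ with $|\beta(x)|>|x|$ whenever $\beta(x)\ne x$. Suppose that $\beta$ moves some point. Since $\widehat M$ is a lattice, there is a moved point $x$ with $|x|$ least. But $\beta^{-1}(x)$ is moved too, and $|\beta^{-1}(x)|<|x|$. This contradiction shows that $\beta$ is the identity.
\end{proof}

\begin{thebibliography}{CHR25}

\bibitem[AC26]{AC26}
A.~Afgoustidis and P.~Clare, \emph{The Mackey bijection as a stratified equivalence}, arXiv:2602.22798.

\bibitem[Afg21]{Afgoustidis21}
A.~Afgoustidis, \emph{On the analogy between real reductive groups and Cartan motion groups: the Mackey--Higson bijection}, Camb. J. Math. \textbf{9} (2021), 551--575.

\bibitem[BHY24]{BHY24}
J.~Bradd, N.~Higson and R.~Yuncken, \emph{Operator K-theory and tempiric representations}, arXiv:2412.18924.

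\bibitem[CCH16]{CCH16}
P.~Clare, T.~Crisp and N.~Higson, \emph{Parabolic induction and restriction via $C^*$-algebras and Hilbert $C^*$-modules}, Compos. Math. \textbf{152} (2016), 1286--1318.

\bibitem[CHR25]{CHR25}
P.~Clare, N.~Higson and A.~Rom\'an, \emph{A Mackey embedding for reduced $C^*$-algebras of real reductive groups}, arXiv:2508.02504.

\bibitem[Dix77]{Dixmier77}
J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem[DR85]{DR85}
A.~H. Dooley and J.~W. Rice, \emph{On contractions of semisimple Lie groups}, Trans. Amer. Math. Soc. \textbf{289} (1985), 185--202.

\bibitem[Fel61]{Fell61}
J.~M.~G. Fell, \emph{The structure of algebras of operator fields}, Acta Math. \textbf{106} (1961), 233--280.

\bibitem[GN50]{GN50}
I.~M. Gelfand and M.~A. Naimark, \emph{Unitary representations of the classical groups}, Trudy Mat. Inst. Steklov. \textbf{36} (1950).

\bibitem[HC54]{HC54}
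Harish-Chandra, \emph{The Plancherel formula for complex semisimple Lie groups}, Trans. Amer. Math. Soc. \textbf{76} (1954), 485--528.

\bibitem[Hig08]{Higson08}
N.~Higson, \emph{The Mackey analogy and $K$-theory}, in Group representations, ergodic theory, and mathematical physics, Contemp. Math. \textbf{449}, Amer. Math. Soc., 2008, 149--172.

\bibitem[HR20]{HR20}
N.~Higson and A.~Rom\'an, \emph{The Mackey bijection for complex reductive groups and continuous fields of reduced group $C^*$-algebras}, Represent. Theory \textbf{24} (2020), 580--602. References are to arXiv:1908.11008.

\bibitem[Kna86]{Knapp86}
A.~W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem[Kna02]{Knapp02}
A.~W. Knapp, \emph{Lie groups beyond an introduction}, second edition, Birkh\"auser, 2002.

\bibitem[Mac49]{Mackey49}
G.~W. Mackey, \emph{Imprimitivity for representations of locally compact groups. I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 537--545.

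\bibitem[Mac75]{Mackey75}
G.~W. Mackey, \emph{On the analogy between semisimple Lie groups and certain related semi-direct product groups}, in Lie groups and their representations (Budapest, 1971), Halsted, New York, 1975, 339--363.

\bibitem[PP83]{PP83}
M.~G. Penington and R.~J. Plymen, \emph{The Dirac operator and the principal series for complex semisimple Lie groups}, J. Funct. Anal. \textbf{53} (1983), 269--286.

\bibitem[Wal71]{Wallach71}
N.~R. Wallach, \emph{Cyclic vectors and irreducibility for principal series representations}, Trans. Amer. Math. Soc. \textbf{158} (1971), 107--113.

\end{thebibliography}

\end{document}
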